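\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\uo}{\underline{\omega}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Definite pairs of symplectic forms, hyperk\"ahler metrics and deformation invariance of taming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A definite pair on a 4-manifold consists of two closed 2-forms spanning a positive-definite plane for the wedge product at each point. Donaldson's conjecture, now a theorem, says that on a compact manifold three such forms can always be deformed to a hyperk\"ahler triple. We prove that the existence of the third form is a deformation invariant of the first two. This holds for all deformations with fixed cohomology classes, and for arbitrary deformations provided that the final pair does not have vanishing periods on a $(-2)$-sphere. It is an analogue, for non-integrable almost complex structures, of Siu's theorem that every K3 surface is K\"ahler. As a consequence, a symplectic form is hyperk\"ahler as soon as it belongs to a definite pair which can be deformed to a hyperk\"ahler one, with no restriction on how the cohomology classes vary.
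\end{abstract}

\section{Introduction}

Throughout, $X$ is a closed connected oriented 4-manifold. A collection of 2-forms on $X$ is \emph{definite} if its matrix of wedge products is positive definite at every point. A definite triple of closed forms is a \emph{hypersymplectic structure}. A \emph{definite pair} will mean a pair of closed forms unless we say otherwise. Such pairs were studied by Geiges \cite{Geiges}, in the orthogonal case, and by Donaldson \cite{D06}. The basic example is given by the real and imaginary parts of a holomorphic symplectic form.

Donaldson conjectured that hypersymplectic structures can be deformed to hyperk\"ahler ones. Fine and Yao \cite{FY} attacked this with the $G_2$-Laplacian flow, and their flow has since been shown to converge for several special classes of initial data (see for example \cite{FHY}). The conjecture itself was proved in 2026 by different methods.

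\begin{theorem}[OpenAI \cite{O2}]\label{triples}
Every hypersymplectic structure on $X$ can be deformed, through cohomologous hypersymplectic structures, to a constant linear transform of a hyperk\"ahler triple. In particular each of its forms is the K\"ahler form of a hyperk\"ahler metric.
\end{theorem}

Behind this lies a folklore conjecture, emphasised in \cite{FY}: a single symplectic form with $c_1=0$ on a manifold with $b_+=3$ should already be hyperk\"ahler. Even the deformation version of this is unknown. That version asks whether a path of symplectic forms which starts at a hyperk\"ahler form must end at one. Theorem~\ref{triples} answers the question when the path comes with two companion forms. In this article we remove one of them.

Call a definite pair \emph{tame} if it extends to a hypersymplectic structure. A definite pair determines an almost complex structure $J$ up to sign, and the pair is tame precisely when $J$ is tamed by a symplectic form. This is an open condition, but there is no obvious reason for it to be closed. Indeed, any almost complex structure on a 4-manifold can be deformed to one which is not tamed \cite[\S5.2]{D06}. Our main result says that this does not happen to structures which come from definite pairs. A \emph{root} is the homology class of a smoothly embedded sphere of self-intersection $-2$.

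\begin{theorem}\label{main}
Let $\uo(t)$, $t\in[0,1]$, be a path of definite pairs on $X$, with $\uo(0)$ tame. Then $\uo(1)$ is tame in each of the following cases.
\begin{enumerate}
\item The cohomology classes of $\uo(t)$ are independent of $t$.
\item There is no root on which both forms of $\uo(1)$ have period zero.
\end{enumerate}
\end{theorem}

On $T^4$ there are no roots, so tameness is invariant under all deformations. On a K3 surface the second case excludes countably many codimension-two conditions on the periods at the final time. Combined with Theorem~\ref{triples}, this turns an arbitrary deformation of pairs into a cohomologous one. For the individual forms there is no exception at all.

\begin{theorem}\label{symplectic}
Let $\omega$ be a symplectic form on $X$. Suppose that $\omega$ belongs to a definite pair which is connected, through definite pairs with arbitrary cohomology classes, to two of the forms of a hyperk\"ahler triple. Then $\omega$ is the K\"ahler form of a hyperk\"ahler metric.
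\end{theorem}

When the almost complex structures are integrable, Theorem~\ref{main} is contained in Siu's theorem \cite{Siu} that K3 surfaces are K\"ahler. The known proofs of that theorem, including those of Buchdahl \cite{Buchdahl} and Lamari \cite{Lamari}, use the $\partial\bar\partial$-lemma and local potentials. Neither is available here. The closest earlier results for non-integrable $J$ are in \cite{O1,O2}. They pass from a taming form to a compatible one and determine the classes which contain taming forms, but they assume that some taming form exists. We rely on them, and on their estimates for positive currents, as detailed in \S\ref{prelim}.

We do not prove the folklore conjecture, nor that every definite pair with $b_+=3$ is tame. (Pairs with $b_+=2$, such as those on Kodaira surfaces, never are.) We also leave open the exceptional case in Theorem~\ref{main}(2), and we say nothing about long time existence of the hypersymplectic flow.

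Here is an outline of the proof. A $J$-holomorphic curve is a surface which is Lagrangian for both forms of the pair. As in McLean's theory of special Lagrangians \cite{McLean}, it can be moved by a Hamiltonian isotopy so as to follow a deformation of the pair. Two things make this useful. First, when the deformation is exact, Stokes' theorem bounds the velocity in $L^2$, with a constant which does not depend on the curve. Second, a curve with generic actions never becomes singular, because actions are preserved by Hamiltonian isotopy and vanishing cycles have action zero. (The idea of following a special Lagrangian within its Hamiltonian class goes back to Thomas and Yau \cite{TY}.)

Next, we show that Donaldson's approximately holomorphic divisors \cite{D96} become exactly holomorphic after a $C^0$-small change of the pair. Transporting them back to the initial pair bounds the mass of every compatible symplectic form. By duality this gives a strictly positive closed current at a limit of tame pairs, and such a current rules out Sullivan's obstruction to taming. This proves the first case.

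To change the cohomology classes we use a version of the inflation method \cite{McDuff}, in which a second family of Lagrangians replaces the curves usually supplied by Seiberg--Witten theory. The Lorentzian signature of the orthogonal complement of the pair then shows that inflation can move the periods in every direction.

The article is organised as follows. In \S\ref{prelim} we collect what we need about currents. In \S\ref{approx} we approximate compatible forms by curves, and in \S\ref{continuation} we show that generic curves persist. The two parts of Theorem~\ref{main} are proved in \S\ref{exact} and \S\ref{classes}, and Theorem~\ref{symplectic} at the end of \S\ref{classes}.

\section{Definite pairs and positive currents}\label{prelim}

\subsection{Notation}

We identify $H_2(X;\R)$ with $H^2(X;\R)$. A definite pair $(\alpha_1,\alpha_2)$ of forms, closed or not, spans the anti-invariant 2-forms of an almost complex structure $J$. This structure is unique up to sign and has $c_1=0$. Its complex lines are the planes on which both $\alpha_i$ vanish. A third form makes a definite triple if and only if it tames $J$ or $-J$. A \emph{compatible form} is a closed taming form $\sigma$ with $\sigma\wedge\alpha_i=0$.

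If $\ell$ is a complex line and $\xi$ is normal to $\ell$, then each map $\xi\mapsto\iota_\xi\alpha_i|_\ell$ is an isomorphism onto $\ell^*$. Moreover
\begin{equation}\label{beltrami}
\pm\,\iota_\xi\alpha_1\wedge\iota_\xi\alpha_2|_\ell\ \geq\ c\,|\xi|^2\,\dd A_\ell ,
\end{equation}
with a fixed sign, where $c>0$ depends only on $C^0$ bounds for the pair and for its definiteness. This is immediate on writing $\alpha_2=x\alpha_1+y\alpha_1'$, with $\alpha_1+i\alpha_1'$ of type $(2,0)$ and $y\neq0$.

By the adjunction formula, an irreducible $J$-curve of negative self-intersection is an embedded sphere representing a root. So there is no such curve if some closed anti-invariant form is orthogonal to no root.

We use the following remark several times.

\begin{lemma}\label{orth}
Let $\sigma$ be closed and $\omega$ symplectic, with $\sigma\wedge\omega=0$. If $\omega'$ is a closed form $C^\infty$-close to $\omega$, then every class close to $[\sigma]$ and orthogonal to $[\omega']$ has a representative $\sigma'$, close to $\sigma$, with $\sigma'\wedge\omega'=0$.
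\end{lemma}

\begin{proof}
Take any representative close to $\sigma$. Its product with $\omega'$ is small and exact, so it equals $\dd(b\wedge\omega')$ for a small 1-form $b$. Subtract $\dd b$.
\end{proof}

\subsection{An intersection inequality}

Fix any almost complex structure $J$ on $X$ and a Hermitian metric with 2-form $F$. We regard currents as 2-forms with distributional coefficients. Sullivan's theorem \cite{Sullivan} says that a class contains a taming form if and only if it is positive on every non-zero closed positive $(1,1)$-current. It also says that, if there is no closed taming form at all, then some such current is exact.

For a positive $(1,1)$-current $P$, write $\mu=F\wedge P$ and
\[
E=\{x:\limsup_{r\to0} r^{-2}\mu(B_r(x))>0\},\qquad P_E=1_EP .
\]
Let $S_r=(1+r^2\Delta)^{-3}$. We quote the following results.

\begin{enumerate}
\item[(C1)] A tamed $J$ admits a compatible form \cite[Theorem~1.1]{O1}.
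\item[(C2)] There is a pseudodifferential operator $\Lambda$ of order zero such that, for each anti-invariant form $\psi$, the form $\Lambda\psi$ is closed and has anti-invariant part $\psi$ \cite[\S2]{O1}.
\item[(C3)] If $P$ annihilates exact $J$-invariant forms, then $\mu(B_r(x))\leq Cr^2$ \cite[\S3]{O1}. (The current there annihilates all closed invariant forms, but the test forms used in the proof are exact.)
\item[(C4)] Let $P,P'$ satisfy this mass bound, and write them as measures $\lambda,\lambda'$ on the bundle of complex lines. The kernel estimates of \cite[\S4]{O1} give
\[
\int S_rP\wedge S_rP'\ \geq\ c\,\mathcal A_r(P,P')-Cr^{-2}\iint\bigl(1+d(x,y)/r\bigr)^{-6}\dd\mu(x)\,\dd\mu'(y).
\]
Here $\mathcal A_r(P,P')=r^{-4}\iint_{d(x,y)<r}|\ell-\ell'|^2\,\dd\lambda\,\dd\lambda'$, and the last term is bounded as $r\to0$. If $Q\in H^{-3}$ is anti-invariant, then $|\int S_rP\wedge S_rQ|\leq C\|S_rQ\|_{L^2}$. This integral tends to zero when $Q\in L^2$.
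\item[(C5)] Suppose that $P$ satisfies the mass bound, $\mathcal A_r(P,P)$ is bounded, and $P+Q$ is closed for some anti-invariant $Q\in L^2$. Then $P_E$ is closed \cite[\S5]{O1}.
\item[(C6)] If $J$ is tamed and $P$ is closed, then $P_E$ is a positive superposition of closed $J$-curves \cite[\S4]{O2}.
\end{enumerate}

Call a closed current \emph{semipositive} if it has the form $R=P+Q$, with $P$ a positive $(1,1)$-current and $Q\in H^{-3}$ anti-invariant. The next proposition is the argument of \cite{O1}, arranged for two currents.

\begin{proposition}\label{intersection}
Let $R=P+Q$ and $R'=P'+Q'$ be semipositive, with $P\geq\kappa F$ for some $\kappa\geq0$. Then $Q,Q'\in L^2$, the current $P_E$ is closed, and
\begin{equation}\label{ineq}
\bigl([R]-[P_E]\bigr)\cdot[R']\ \geq\ \int Q\wedge Q'+\kappa\int F\wedge P'.
\end{equation}
If $J$ is tamed and has no curve of negative self-intersection, the same lower bound holds for $[R]\cdot[R']$.
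\end{proposition}

\begin{proof}
Since $R$ is closed, (C3) applies to $P$. Anti-invariant forms are self-dual, so expanding $[R]^2=\int S_rR\wedge S_rR$ and using (C4) gives
\[
c\,\mathcal A_r(P,P)+\|S_rQ\|^2\leq C+C\|S_rQ\|.
\]
Hence $Q\in L^2$ and $\mathcal A_r(P,P)$ is bounded. By (C5), $P_E$ is closed. The same applies to $R'$.

The sets $E,E'$ have $\sigma$-finite two-dimensional Hausdorff measure. In particular $E$ is Lebesgue null, and so $P-P_E=\kappa F+P''$ with $P''$ positive. The trace measure $\mu''$ of $P''$ is concentrated on points of density zero, and therefore $\mu''(E')=0$. For $x\notin E'$, the bounded quantity $r^{-2}\int(1+d(x,y)/r)^{-6}\dd\mu'(y)$ tends to zero. By (C4) and dominated convergence, $\liminf\int S_rP''\wedge S_rP'\geq0$. Now expand $\int S_r(R-P_E)\wedge S_rR'$. The mixed terms tend to zero, and \eqref{ineq} follows.

For the last statement, we must show $[P_E]\cdot[R']\geq0$. Applying \eqref{ineq} to $R'$ and $P_E$ gives $[P_E]\cdot([R']-[P'_{E'}])\geq0$. Finally, $[P_E]\cdot[P'_{E'}]\geq0$ by (C6) and positivity of intersections.
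\end{proof}

\begin{lemma}\label{HB}
Suppose $J$ is tamed. Let $w$ be a closed 2-form and $\kappa\geq0$, with $\int\sigma\wedge w\geq\kappa\int\sigma\wedge F$ for every compatible form $\sigma$. Then $[w]$ contains a semipositive current with $P\geq\kappa F$.
\end{lemma}

\begin{proof}
By (C1), the space of closed invariant forms contains a positive-definite element. The functional $\psi\mapsto\int\psi\wedge(w-\kappa F)$ is non-negative on its positive cone, so it extends to a positive $(1,1)$-current. Adding $\kappa F$ gives a current $P\geq\kappa F$ which agrees with $w$ on closed invariant forms. Writing $\psi^-$ for the anti-invariant part of $\psi$, set
\[
R(\psi)=P(\psi-\Lambda\psi^-)+\int w\wedge\Lambda\psi^-.
\]
This agrees with $w$ on closed forms and with $P$ on invariant forms, and it lies in $H^{-3}$.
\end{proof}

\section{Approximating compatible forms by curves}\label{approx}

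Let $\omega$ be a closed 2-form. Call a connected embedded surface $\Sigma$ \emph{indecomposable for $\omega$} if $[\Sigma]$ is primitive modulo torsion, $[\Sigma]^2>0$, and the rational classes with zero $\omega$-period are exactly the multiples of $[\Sigma]$.

\begin{proposition}\label{curves}
Let $(\alpha_1,\alpha_2)$ be a definite pair of forms, not necessarily closed, with a compatible form $\sigma$. Then there are pairs $(\alpha_1^k,\alpha_2^k)$ converging to $(\alpha_1,\alpha_2)$ in $C^0$, connected embedded surfaces $\Sigma_k$ and numbers $\epsilon_k>0$ with the following properties.
\begin{enumerate}
\item Both $\alpha_i^k$ vanish on $\Sigma_k$, and $\epsilon_k\Sigma_k\to\sigma$ as currents.
\item If $\alpha_i$ is closed, then so is $\alpha_i^k$, and $\Sigma_k$ is indecomposable for $\alpha_i^k$.
\end{enumerate}
\end{proposition}

\subsection{Donaldson's divisors}

Perturb $\sigma$ to have a rational class, and perturb the $\alpha_i$ to remain orthogonal to it, using Lemma~\ref{orth} for those which are closed. By a diagonal argument and scaling, we may therefore assume that $[\sigma]$ is integral. Choose a closed form $e$ with integral class such that $k[\sigma]+[e]$ is primitive for all $k$. Let $L_k$ be a Hermitian line bundle with curvature $-2\pi i(k\sigma+e)$. Let $g$ be the metric defined by $\sigma$ and $J$.

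For the rest of this section, norms and distances refer to $g_k=kg$. By Donaldson \cite{D96} and Auroux \cite{Auroux}, there are sections $s=s_k$ of $L_k$ and a constant $\eta>0$ with
\[
|s|+|\nabla s|+|\nabla^2s|\leq C,\qquad |\bar\partial s|+|\nabla\bar\partial s|\leq Ck^{-1/2},\qquad |s|<\eta\ \Rightarrow\ |\partial s|>\eta .
\]
The zero set $\Sigma_k$ has bounded second fundamental form and a tubular neighbourhood of uniform width. Its tangent planes are within $Ck^{-1/2}$ of complex lines. The functions $1/|s|$ and $\log|s|$ have bounded integrals over unit balls.

\begin{lemma}\label{connected}
For large $k$, every point of $X$ lies within a bounded distance of $\Sigma_k$. For each $R$ there is an $R'$ such that, for large $k$, points of $\Sigma_k$ at distance at most $R$ in $X$ are joined in $\Sigma_k$ by a path of length at most $R'$.
\end{lemma}

\begin{proof}
Centred at any sequence of points, the sections subconverge in $C^1_{\mathrm{loc}}$ to a bounded holomorphic section $s$ of the standard positive line bundle $L\to\C^2$. The limit is still uniformly transverse. Arguing by contradiction, it suffices to show that its zero set is non-empty and connected.

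After decreasing $\eta$, the gradient flow of $|s|^2$ retracts $\{|s|<\eta\}$ onto the zero set. If this set were empty, $\log|s|$ would be a bounded function with constant non-zero Laplacian, which is impossible.

Now take one component of $\{|s|<\eta\}$. Let $\chi$ be a cut-off function of $|s|$ supported in that component, equal to $1$ near the zeros it contains. Then $\bar\partial\chi/s$ is a bounded $\bar\partial$-closed $(0,1)$-form with values in $L^{-1}$. It is square integrable for the weight $(R^2+|z|^2)^{-3}$. For large $R$, the weighted metric on $L^{-1}$ has curvature close to a fixed negative multiple of the K\"ahler form. In dimension two, the Bochner--Kodaira curvature term is then uniformly positive on $(0,1)$-forms. So we can solve $\bar\partial u=\bar\partial\chi/s$ in the weighted $L^2$ space \cite[VIII.4.5]{Demailly}.

The entire function $\chi-su$ lies in the same weighted space, and is therefore constant. It equals $\chi$ on the zero set, which must thus be connected.
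\end{proof}

In particular $\Sigma_k$ is connected for large $k$.

\subsection{Correcting the pair}

Put $\vartheta=\nabla s/s$. As currents,
\begin{equation}\label{PL}
2\pi\Sigma_k=2\pi(k\sigma+e)+\dd\im\vartheta .
\end{equation}
Since $|\vartheta|\leq C/|s|$, this shows that $k^{-1}\Sigma_k\to\sigma$. If $\alpha_i$ is not closed, we make it vanish on $\Sigma_k$ by subtracting $\sigma$ times a function of size $O(k^{-1/2})$.

Suppose that $\alpha=\alpha_i$ is closed. Set
\[
a_k=\frac{k\int e\wedge\alpha}{[\Sigma_k]\cdot[\sigma]}=O(1),\qquad \tilde\alpha=k\alpha-a_k\sigma,\qquad \gamma=\tilde\alpha|_{\Sigma_k}.
\]
Then $|\gamma|\leq Ck^{-1/2}$.

\begin{lemma}\label{primitive}
The form $\gamma$ has a smooth primitive $b$ on $\Sigma_k$ with $|b|\leq Ck^{-1/2}$.
\end{lemma}

\begin{proof}
We first find a primitive on $X$. Choose $\alpha'$ so that $\alpha+i\alpha'$ has type $(2,0)$. The $(1,0)$-part of $\vartheta$ wedges to zero with this form, and $\operatorname{Re}\vartheta=\dd\log|s|$. Hence
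\[
\im\vartheta\wedge\alpha=-\dd(\log|s|\,\alpha')+\log|s|\,\dd\alpha'+\im\Bigl(\frac{\bar\partial s}{s}\wedge(\alpha+i\alpha')\Bigr).
\]
After multiplication by $k$, the last two terms have $L^1$ norm $O(k^{-1/2})$ on unit balls. So does $a_k\im\vartheta\wedge\sigma$. The smooth 4-form $ke\wedge\alpha-a_k(k\sigma+e)\wedge\sigma$ has integral zero and is $k$ times a form bounded in $C^\infty(g)$. It therefore has a primitive of $g_k$-norm $O(k^{-1/2})$. By \eqref{PL},
\[
\Sigma_k\wedge\tilde\alpha=\dd Z,\qquad \|Z\|_{L^1(B)}\leq Ck^{-1/2}\quad\text{on each unit ball }B.
\]

Take a maximal 1-separated subset $\{x_p\}$ of $\Sigma_k$. By Lemma~\ref{connected}, there is a partition of unity $\rho_p$ on $X$ with bounded gradients, supported in balls of bounded radius about the $x_p$. Let $\nu_p$ be a bounded 2-form on $\Sigma_k$ of integral one, supported near $x_p$. Put
\[
m_{pq}=\int(\rho_p\,\dd\rho_q-\rho_q\,\dd\rho_p)\wedge Z,\qquad m_p=\sum_qm_{pq}=\int_{\Sigma_k}\rho_p\gamma .
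\]
The $m_{pq}$ are antisymmetric and of size $O(k^{-1/2})$, and
\[
\gamma=\sum_p(\rho_p\gamma-m_p\nu_p)+\sum_{p<q}m_{pq}(\nu_p-\nu_q).
\]
Each summand has size $O(k^{-1/2})$ and integral zero. By Lemma~\ref{connected}, it is supported in an \emph{intrinsic} ball of bounded radius in $\Sigma_k$. Applying the compactly supported Poincar\'e lemma along chains of coordinate discs gives it a primitive of size $O(k^{-1/2})$, supported in a slightly larger ball. These balls have bounded overlap, so the primitives can be summed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curves}]
Pull $b$ back to the tubular neighbourhood and cut it off. This gives a 1-form $\tilde b$ on $X$ with $|\dd\tilde b|\leq Ck^{-1/2}$. The closed form $k^{-1}(\tilde\alpha-\dd\tilde b)$ vanishes on $\Sigma_k$, and it differs from $\alpha$ by $O(k^{-1/2})$ in the original metric $g$.

Every class orthogonal to $[\Sigma_k]$ has a representative vanishing on $\Sigma_k$. Adding an arbitrarily small generic form of this kind makes $\Sigma_k$ indecomposable.
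\end{proof}

\section{Generic curves do not degenerate}\label{continuation}

Fix a definite pair and a Hermitian form $F$ for its almost complex structure. Let $\mathcal U$ be a product of two $C^0$-balls of closed forms about the pair. We take it so small that all pairs in $\mathcal U$ are uniformly definite and are uniformly tamed by $F$.

\begin{proposition}\label{persist}
Let $\omega$ be symplectic and let $\beta_t$, $t\in[0,1]$, be a smooth path of 2-forms. Let $\Sigma$ be a surface, indecomposable for $\omega$, on which $\omega$ and $\beta_0$ vanish. Assume one of the following.
\begin{enumerate}
\item[(a)] $\beta_t=\beta_0+t\,\dd\lambda$, and $(\beta_t,\omega)$, in one order or the other, stays in $\mathcal U$.
\item[(b)] $\beta_1$ is closed, and there is a closed form $\alpha$ such that $(\beta_t,\alpha,\omega)$ is definite for all $t$.
\end{enumerate}
Then, after arbitrarily small perturbations of $\Sigma$ and $\beta_t$, there is a smooth family of embedded $\omega$-Lagrangian surfaces $\Sigma_t$, starting at $\Sigma$, with the following properties.

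In case (a), the perturbation of $\beta_t$ is exact, $\beta_t$ vanishes on $\Sigma_t$, and
\begin{equation}\label{gronwall}
\int_{\Sigma_0}F\leq e^{K(1+\|\lambda\|_{C^0})}\int_{\Sigma_1}F,
\end{equation}
where $K$ depends only on $\mathcal U$ and $F$.

In case (b), $\beta_t-c_t\alpha$ vanishes on $\Sigma_t$, for constants $c_t$ depending continuously on $t$, with $c_0$ arbitrarily small. They satisfy a bound $|c_t|\leq K$ which is uniform under $C^0$-small changes of the forms and is independent of $\Sigma$.
\end{proposition}

To treat the two cases together, in case (a) we let $\alpha$ be any closed form with $\int_\Sigma\alpha\neq0$; then necessarily $c_t=0$. In case (b) we choose signs so that $\alpha$ tames the structures in question.

\subsection{The linearised problem and area bounds}

Consider a Lagrangian on which $\beta=\beta_t-c\alpha$ vanishes. A function $f$ on it defines a normal field $\xi$ by $\iota_\xi\omega=\dd f$. The resulting variation of the restriction of $\beta$ is
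\[
\mathcal Lf=\dd(\iota_\xi\beta)+\iota_\xi\dd\beta .
\]
By \eqref{beltrami}, $\mathcal L$ is elliptic. It has no zeroth-order term, so its kernel consists of the constants and its cokernel is one-dimensional. In case (a) its image is the space of exact forms. In case (b) the maximum principle shows that the area form $\alpha$ spans a complement to the image.

Apply the implicit function theorem to graphs of closed 1-forms in a Weinstein neighbourhood. For nearby $t$ and nearby paths $\beta_t$, we find that the nearby solutions $(\Sigma,c)$ are parametrised by their flux, in a neighbourhood of zero in $H^1(\Sigma;\R)$. We keep the flux constant. This gives a maximal family $\Sigma_t$, whose velocity $\xi$ satisfies $\iota_\xi\omega=\dd f$.

In case (a), write the perturbed path as $\beta_0+\dd\lambda_t$. Then $\iota_\xi\beta_t+\dot\lambda_t$ is closed on $\Sigma_t$, so Stokes' theorem gives
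\[
\int_{\Sigma_t}\iota_\xi\beta_t\wedge\iota_\xi\omega=-\int_{\Sigma_t}\dot\lambda_t\wedge\iota_\xi\omega .
\]
By \eqref{beltrami},
\begin{equation}\label{velocity}
\|\xi\|_{L^2(\Sigma_t)}\leq C\|\dot\lambda_t\|_{L^2(\Sigma_t)}.
\end{equation}
Consequently
\[
\Bigl|\frac{\dd}{\dd t}\int_{\Sigma_t}F\Bigr|=\Bigl|\int_{\Sigma_t}\iota_\xi\dd F\Bigr|\leq K\|\dot\lambda_t\|_{C^0}\int_{\Sigma_t}F .
\]
This bounds the area, and it will give \eqref{gronwall} once the family is known to reach $t=1$.

In case (b), let $B$ be the unperturbed closed form $\beta_1$. A unit tangent plane $\ell$ to $\Sigma_t$ has $\omega(\ell)=0$ and $\beta_t(\ell)=c_t\alpha(\ell)$. If $|c_t|$ is large, then $\ell$ is close to a complex line for the pair $(\alpha,\omega)$. On those lines, $B$ and $\beta_t$ have the same sign and are bounded away from zero. Hence $B(\ell)/c_t\geq C^{-1}\alpha(\ell)$, and integration gives
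\[
|c_t|\leq C\,\frac{|[B]\cdot[\Sigma]|}{[\alpha]\cdot[\Sigma]} .
\]
This ratio can be bounded independently of $\Sigma$. Indeed, since $\beta_0$ and $\omega$ vanish on the original surface, $\alpha$ controls its area and hence the integral of $B$ over it. So $c_t$ is bounded. The form $\alpha$ then tames the relevant structures uniformly, and the area of $\Sigma_t$ is bounded.

\subsection{Choosing generic data}

Choose a reference 1-cycle in each class of $H_1(X;\Z)$, taking zero in the zero class. An \emph{action} of a 1-cycle $\gamma$ is a number $\int_D\omega$, where $\partial D$ is the difference between $\gamma$ and its reference cycle. Each cycle has countably many actions. On a Lagrangian, they depend only on the homology class of $\gamma$ in the surface. They are constant along our family $\Sigma_t$.

Let $\mathcal M_h$ be the space of triples $(t,c,u)$, where $u$ is a simple curve of genus $h$ in the class $[\Sigma]$ (modulo torsion), holomorphic for the pair $(\beta_t-c\alpha,\omega)$. Let $Z_h\subset\R^{2h}$ be the set of vectors of actions of bases for the first homology of \emph{non-immersed} curves in $\mathcal M_h$.

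\begin{lemma}\label{generic}
For a generic perturbation of $\beta_t$, exact in case (a), every curve in $\mathcal M_0$ is immersed and $Z_h$ has measure zero for every $h\geq1$.
\end{lemma}

\begin{proof}
Introduce a further small parameter $s$, replacing $\omega$ by $\omega+s\alpha$. This adds no solutions, since $[\alpha]\cdot[\Sigma]\neq0$. We claim that the universal moduli space is now cut out transversely.

Write $(\alpha_1,\alpha_2)$ for the pair. For any map $u$, the form $u^*\alpha_i$ equals $\alpha_i(\partial u\wedge\bar\partial u)$. So at a holomorphic map, composing the linearised Cauchy--Riemann operator with $\psi\mapsto\alpha_i(\dd u\wedge\psi)$ gives the variation of $u^*\alpha_i$. At an immersed point, these two quantities determine the normal component of $\psi$.

An element $\zeta$ of the cokernel annihilates variations of the complex structure of the domain, and hence tangential components. Near an injective immersed point, it is therefore given by integrating the variations of $u^*\alpha_1,u^*\alpha_2$ against two functions $f_1,f_2$. Varying $\beta_t$ near that point shows that $f_1$ is constant in case (a), and zero in case (b). Varying $u$ then gives $\dd f_2=0$.

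These constants define a global element of the cokernel for variations of the curve, since they multiply closed forms. By unique continuation this element equals $\zeta$. Varying $c$ and $s$ shows that the constants vanish, proving the claim.

By the Sard--Smale theorem \cite[Chapter~3]{MS}, for a generic path each $\mathcal M_h$ is a smooth manifold. Its dimension is $(2h-2)+3=2h+1$.

At a critical point of $u$, take a vector field $v$ on the domain with a simple pole there, meromorphic nearby and supported in a small disc. Then $\dd u(v)$ is bounded. Together with the corresponding variation of the complex structure, it solves the linearised equation (see \cite{IS}). These variations move the critical point. They span a real 2-dimensional subspace of $T\mathcal M_h$, on which the derivatives of all actions vanish because the variations are tangent to the curve.

For $h=0$ this is impossible. For $h\geq1$ it shows that $u$ is a critical point of each local action map $\mathcal M_h\to\R^{2h}$. Countably many such maps suffice, and Sard's theorem finishes the proof.
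\end{proof}

Fix such a path. Changing the flux of $\Sigma_0$ by $a\in H^1(\Sigma;\R)$ changes the actions of $\gamma$ by $\langle a,\gamma\rangle$. So for almost every small $a$ the following hold.
\begin{enumerate}
\item[(G1)] No non-zero class in $H_1(\Sigma_0;\Z)$ has zero as an action.
\item[(G2)] For $h\geq1$, no $2h$ independent classes in $H_1(\Sigma_0;\Z)$ have a vector of actions in $Z_h$.
\end{enumerate}

\subsection{Proof of Proposition~\ref{persist}}

Suppose the family exists on $[0,t_*)$. We show that it converges smoothly as $t\to t_*$. The implicit function theorem then continues it, which proves the proposition.

\emph{Limits are irreducible.} The genus is fixed and the area is bounded, so Gromov compactness applies to any sequence $t_k\to t_*$. The limit is a connected cycle $\sum d_iC_i$, with the $C_i$ distinct and irreducible. Each $C_i$ is Lagrangian, so by indecomposability its class is $n_i[\Sigma]$ with $n_i\in\Z$, and $\sum d_in_i=1$.

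If there were several components, positivity of intersections and $[\Sigma]^2>0$ would force all the $n_i$ to be non-zero and of one sign. This is impossible. So the limit is the image of one simple map $u\colon S\to X$, with multiplicity one. The curves have bounded mean curvature. By Allard's theorem \cite{Allard} and elliptic regularity, they converge smoothly away from the finitely many singular points of the limit.

\emph{The limit is unique.} It suffices to bound $\|\xi\|_{L^2}$, since $\Sigma_t$ is then a Lipschitz path of currents. In case (a) this is \eqref{velocity}.

In case (b), normalise $f$ to have mean zero. It solves $\mathcal Lf=\dot c_t\alpha-\dot\beta_t$. Evaluating at a maximum and at a minimum of $f$ bounds $\dot c_t$. Multiplying the equation by $f$ gives $\|\dd f\|_{L^2}\leq C(1+\|f\|_{L^2})$. Moser iteration, with the Michael--Simon inequality \cite{MiS}, gives the same bound for $\sup|f|$.

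If $\|f\|_{L^2}\to\infty$ along a sequence, then $f/\|f\|_{L^2}$ subconverges on the smooth part of a limit curve. The limit is a bounded solution of $\mathcal Lf=0$ with finite energy, mean zero and norm one. It extends across the punctures as a weak solution on the closed connected surface $S$. By the maximum principle it is constant, a contradiction. So $\dd f$, and hence $\xi$, is bounded in $L^2$.

\emph{The limit is embedded.} Let $S^\circ$ be the part of $S$ mapping outside small balls about the singular points. For $t$ near $t_*$, the part of $\Sigma_t$ outside these balls is a copy of $S^\circ$, depending continuously on $t$ and converging to $u(S^\circ)$. A loop in $S^\circ$ thus defines a fixed class in $H_1(\Sigma_0)$, with the same actions as its image under $u$.

Let $h$ be the genus of $S$. A symplectic basis of $H_1(S)$, drawn in $S^\circ$, gives $2h$ independent classes in $H_1(\Sigma_0)$. By Lemma~\ref{generic} and (G2), $u$ is an immersion.

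Suppose that $r\geq2$ branches pass through one point. They meet the boundary of its ball in circles $\gamma_1,\dots,\gamma_r$ with positive linking numbers. The circle $\gamma_1$ bounds a Lagrangian disc, so it has action zero. By (G1), its copy separates $\Sigma_t$. Since $S^\circ$ is connected, the component of $\Sigma_t$ inside the ball which contains $\gamma_1$ has no other boundary circle. It is disjoint from the other components, so $\gamma_1$ has linking number zero with $\gamma_2+\dots+\gamma_r$. This is a contradiction.

Hence $u$ is an embedding, and the convergence is smooth everywhere. \qed

\section{Deformations with fixed cohomology classes}\label{exact}

Let $\uo=(\omega_1,\omega_2)$ be a definite pair, with $J$, $F$ and $\mathcal U$ as in \S\ref{continuation}. We do not assume that $\uo$ is tame.

\begin{proposition}\label{mass}
Suppose that the pair $(\omega_1+\dd\lambda_1,\omega_2+\dd\lambda_2)$ lies in $\mathcal U$ and is tamed by a closed form $B$. Then there is a constant $K$ such that
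\[
\int\sigma\wedge F\leq K\int\sigma\wedge B
\]
for every form $\sigma$ compatible with a definite pair sufficiently $C^0$-close to $\uo$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{curves} to $\sigma$. This gives curves $\Sigma_k$ for pairs $(\omega_1^k,\omega_2^k)$ which are still $C^0$-close to $\uo$. Now use Proposition~\ref{persist}(a) twice, first adding $\dd\lambda_1$ to the first form and then $\dd\lambda_2$ to the second. Indecomposability depends only on cohomology classes, so it holds at both stages.

We obtain a curve $\Sigma_k'$, homologous to $\Sigma_k$, for a pair $C^0$-close to $(\omega_i+\dd\lambda_i)$. That pair is uniformly tamed by $B$. By \eqref{gronwall},
\[
\int_{\Sigma_k}F\leq C\int_{\Sigma'_k}F\leq K\int_{\Sigma'_k}B=K\int_{\Sigma_k}B,
\]
with constants independent of $k$ and $\sigma$. Multiply by $\epsilon_k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
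Tameness is open, so it suffices to show that a smooth limit $\uo$ of tame pairs cohomologous to it is tame. One of these pairs lies in $\mathcal U$, and it supplies the form $B$ in Proposition~\ref{mass}.

Perturb the others slightly, changing their classes, to get tame pairs $\uo_n\to\uo$ in which the first form is orthogonal to no root. Their almost complex structures $J_n$ have no curves of negative self-intersection. Let $F_n$ be the $J_n$-invariant part of $F$.

By Proposition~\ref{mass} and Lemma~\ref{HB}, the class $K[B]$ contains a $J_n$-semipositive current $R_n=P_n+Q_n$ with $P_n\geq F_n$. Proposition~\ref{intersection} gives
\[
\|Q_n\|_{L^2}^2+\int F_n\wedge P_n\leq K^2[B]^2 .
\]
So a subsequence converges weakly to a $J$-semipositive current $R=P+Q$ with $P\geq F$.

If $J$ were not tamed, Sullivan's theorem would give a non-zero exact positive current $T$. But then \eqref{ineq} would say
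\[
0=([R]-[P_E])\cdot[T]\geq\int F\wedge T>0 .
\]
Hence $J$ is tamed.
\end{proof}

\section{Changing the cohomology classes}\label{classes}

\subsection{Inflation preserves tameness}

For a definite pair $(\alpha,\omega)$, consider the almost complex structures which are tamed by $\alpha$ and for which $\omega$ is anti-invariant. They correspond to forms $\beta$, not necessarily closed, with $(\beta,\alpha,\omega)$ definite. Let $\mathcal S(\alpha,\omega)$ be the set of symplectic forms compatible with at least one of them. It is non-empty by (C1), whether or not the pair is tame, and it is invariant under positive scaling.

Lemma~\ref{orth} gives the following openness property.
\begin{enumerate}
\item[(O)] If $\sigma\in\mathcal S(\alpha,\omega)$ and $(\alpha',\omega')$ is close to $(\alpha,\omega)$, then every class close to $[\sigma]$ and orthogonal to $[\omega']$ has a representative in $\mathcal S(\alpha',\omega')$ which is close to $\sigma$.
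\end{enumerate}

\begin{proposition}\label{inflate}
Let $(\alpha,\omega)$ be a tame pair, with $\omega$ orthogonal to no root. If $\sigma\in\mathcal S(\alpha,\omega)$, then $(\alpha+\sigma,\omega)$ is tame.
\end{proposition}

\begin{proof}
Let $(B,\alpha,\omega)$ be hypersymplectic, and let $\sigma$ be compatible with $(\beta,\omega)$. Changing the sign of $\beta$ if necessary, the forms $\beta_t=(1-t)\beta+tB$ all make a definite triple with $\alpha$ and $\omega$. Let $J_{t,c}$ be the structure determined by $(\beta_t-c\alpha,\omega)$ and tamed by $\alpha$. It has no curves of negative self-intersection.

Apply Proposition~\ref{curves} to $(\beta,\omega)$ and $\sigma$. Then apply Proposition~\ref{persist}(b) to the resulting surfaces and perturbed forms. For each $k$ we get a family $\Sigma^k_t$, holomorphic for structures which differ from $J_{t,c^k_t}$ by $o(1)$ in $C^0$. The numbers $c^k_t$ are uniformly bounded, and $c_0^k\to0$.

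A subsequence of the graphs of $t\mapsto c^k_t$ converges in the Hausdorff sense to a compact connected set $\Gamma$. This set contains $(0,0)$ and meets $\{t=1\}$. The currents $\epsilon_k\Sigma^k_t$ have bounded mass, since $\alpha$ tames uniformly. Taking limits, we see that for each $(t,c)\in\Gamma$ the class $[\sigma]$ contains a closed positive $J_{t,c}$-current.

By Proposition~\ref{intersection}, $[\sigma]$ is then non-negative on every closed positive $J_{t,c}$-current. So $[\alpha+\sigma]$ is positive on all non-zero ones, and it contains a form taming $J_{t,c}$.

This last condition is open in $(t,c)$. It therefore holds along a path from $(0,0)$ to some point $(1,c)$. By a partition of unity, we can choose taming forms $\alpha_s\in[\alpha+\sigma]$ along this path, with $\alpha_0=\alpha+\sigma$. Each $(\alpha_s,\omega)$ is a definite pair. At the end of the path, $(B-c\alpha,\alpha_1,\omega)$ is hypersymplectic. By Theorem~\ref{main}(1), $(\alpha_0,\omega)$ is tame.
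\end{proof}

\subsection{Inflation moves the periods in all directions}

From now on, $\uo$ is a definite pair which is a limit of tame pairs and which is orthogonal to no root. Let $\Pi\subset H^2(X;\R)$ be the plane spanned by its classes. We identify $\Pi$ with the span of the forms themselves. All but countably many lines in $\Pi$ are orthogonal to no root.

Since $X$ carries a hypersymplectic structure, Bauer's theorem \cite{Bauer} gives $b_+=3$ (see \cite[\S1]{FY}). So $V=\Pi^\perp$ is Lorentzian.

The tangent space at $\Pi$ to the Grassmannian of 2-planes is $\Hom(\Pi,V)$. A basis $(\alpha,\omega)$ of $\Pi$ and a form $\sigma\in\mathcal S(\alpha,\omega)$ define an \emph{inflation direction}. This is the map which kills $\omega$ and sends $\alpha$ to the $V$-component of $[\sigma]$.

\begin{lemma}\label{span}
The inflation directions positively span $\Hom(\Pi,V)$.
\end{lemma}

\begin{proof}
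Otherwise some non-zero linear functional is non-negative on all of them. Fix an orientation of $\Pi$. The functional corresponds to a non-zero linear map $w\colon\Pi\to V$ such that
\[
w(\omega)\cdot[\sigma]\geq0
\]
for all oriented bases $(\alpha,\omega)$ and all $\sigma\in\mathcal S(\alpha,\omega)$.

Suppose $\omega$ is orthogonal to no root. Apply Lemma~\ref{HB} and Proposition~\ref{intersection} to any structure which is tamed by $\alpha$ and has $\omega$ anti-invariant. This gives $w(\omega)^2\geq0$. By continuity the same holds for every $\omega\in\Pi$.

As $V$ is Lorentzian, $w$ must have rank one. Write $w=\phi\,w_0$, with $\phi\in\Pi^*$ and $w_0\in V$. Take $\omega\neq0$ in the kernel of $\phi$ and any $\sigma\in\mathcal S(\alpha,\omega)$. By (O), $\sigma$ is a limit of forms in $\mathcal S(\alpha,\omega')$ with $\phi(\omega')$ of either sign. Hence $w_0\cdot[\sigma]=0$.

By (O) again, these classes $[\sigma]$ fill an open subset of $[\omega]^\perp$, which contains $V$. So $w_0=0$, a contradiction.
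\end{proof}

\begin{proposition}\label{closed}
The pair $\uo$ is tame.
\end{proposition}

\begin{proof}
Two cohomologous pairs close to $\uo$ are joined by a segment of definite pairs. So by Theorem~\ref{main}(1), the tameness of a pair near $\uo$ depends only on its plane of periods. Let $\mathcal T$ be the resulting open set of tame planes near $\Pi$. Its closure contains $\Pi$.

We first show that $\mathcal T$ is dense near $\Pi$. Work in a Euclidean chart. By Lemma~\ref{span}, there are finitely many inflation directions $v_j$ and a number $\delta>0$ such that each unit vector has inner product at least $\delta$ with some $v_j$.

Take a plane in $\mathcal T$, near $\Pi$ and orthogonal to no root. It has a basis close to the one defining $v_j$, with second vector orthogonal to no root. By (O) and Proposition~\ref{inflate}, for all small $\epsilon$ we can displace this plane within $\mathcal T$ by $\epsilon(v_j+o(1))$. Here the error is uniformly small when the plane is near $\Pi$ and $\epsilon$ is small.

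Suppose a plane near $\Pi$ were at distance $d>0$ from $\mathcal T$. Start from an almost nearest plane in $\mathcal T$, and make such a displacement with a suitable $j$ and with $\epsilon$ a small fixed multiple of $d$. The result is a plane in $\mathcal T$ at distance less than $d$, a contradiction.

It remains to reach $\Pi$ itself. Choose a basis $(\alpha,\omega)$ with $\omega$ orthogonal to no root, together with forms $\sigma\in\mathcal S(\alpha,\omega)$ and $\tau\in\mathcal S(\omega,\alpha)$. Fix a small $\epsilon>0$. Consider classes $a$ near $[\sigma]$ and $b$ near $[\tau]$ with
\[
a\cdot[\omega]=0,\qquad b\cdot([\alpha]-\epsilon a)=0 .
\]
The map sending $(a,b)$ to the span of $[\alpha]-\epsilon a$ and $[\omega]-\epsilon b$ is a submersion to the Grassmannian. So we can choose $(a,b)$ with this plane in $\mathcal T$. We can also arrange that $[\alpha]-\epsilon a$ is orthogonal to no root, since $a$ varies in an open subset of $[\omega]^\perp$ and no root is proportional to $[\omega]$.

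Now apply (O) and Proposition~\ref{inflate} twice. First add $\epsilon b$ to the second class, keeping the first fixed. Then add $\epsilon a$ to the first class, keeping $[\omega]$ fixed. This shows that $\Pi\in\mathcal T$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
We may take the path to be smooth. Add $(1-t)$ times a small generic pair of closed forms. This fixes $\uo(1)$, and $\uo(0)$ remains tame. Each root imposes two conditions on the periods, and there are only countably many roots. So we can arrange that no $\uo(t)$ is orthogonal to a root. The set of $t$ for which $\uo(t)$ is tame is open, and it is closed by Proposition~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symplectic}]
Let $(\alpha,\omega)$ be the given pair. Keeping $\omega$ fixed, perturb $\alpha$ so that it is orthogonal to no root. The new pair is still connected to a tame one, so it is tame by Theorem~\ref{main}(2). Thus $\omega$ belongs to a hypersymplectic structure, and Theorem~\ref{triples} applies.
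\end{proof}

\end{document}
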